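\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}

\title{Orbital angular momentum, spin-orbit correlation\\ and the odderon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical quark orbital angular momentum and spin-orbit correlation are both defined with an infinitely long staple-shaped Wilson line. We determine whether this limit exists, to all orders in the leading-logarithmic evolution, at finite $N_c$ and with full mixing between quarks and gluons. For correlations that are regular at one scale, the orbital angular momentum is finite at every higher scale, and so are flavor differences of the spin-orbit correlation. The spin-orbit correlation of each single flavor diverges, unless two specific moments of the input both vanish. The divergence is driven by the odderon, and we obtain its asymptotic form including the normalization. The same mechanism destroys the absolute convergence of the twist-3 sum rule for the kinetic spin-orbit correlation.
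\end{abstract}

\section{Introduction}

A quark in the nucleon can be given a kinetic or a canonical transverse momentum. Each choice leads to its own orbital angular momentum (OAM), and to its own correlation between quark spin and OAM. The kinetic quantities are matrix elements of local operators. The canonical ones have the simpler partonic meaning, but gauge invariance requires them to contain a Wilson line running to light-cone infinity. In the overview by Lorc\'e~\cite{source}, OAM and spin-orbit correlation appear on the same footing. Both are phase-space moments, both come in the two versions, and both kinetic versions obey a twist-3 sum rule.

Much has been learned since. The canonical distributions have been split into twist-2 and genuine twist-3 parts~\cite{HattaYoshida,Rajan,HS}, and the dependence of the OAM on the length of the Wilson line has been computed on the lattice~\cite{Engelhardt}. The twist-3 evolution of the OAM has been solved numerically for model inputs~\cite{HattaYao}, and its small-$x$ limit has been resummed at large $N_c$ and $n_f$~\cite{Manley}. The spin-orbit distributions receive a large pomeron contribution at small $x$~\cite{BBH}, and the gluon integral over positive $x$ is known to diverge~\cite{HS}. In the quark moment the pomeron cancels between quarks and antiquarks, and this moment has been treated as finite.

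The question we address is whether the canonical quark moments really exist in QCD. We find that the analogy between them fails at this point. The OAM is finite, whereas the spin-orbit correlation of a given flavor generically grows without bound with the length of the Wilson line. The reason is charge conjugation. The spin-orbit operator is $C$-odd, so it mixes with three gluons coupled through $d^{abc}$, that is, with the odderon.

Several ingredients come from the physics of transverse spin. The evolution kernels are those of Braun, Manashov and Pirnay~\cite{BMP}. The small-$x$ enhancement of the $d$-type correlation was noticed by Sch\"afer and Zhou~\cite{SZ}. Its link with the odderon and with the valence and sea-quark Sivers functions was developed in~\cite{Zhou,Boer,Dong}. Closest to our analysis is the two-loop study~\cite{twoloop}, which observes that a few correlators control the leading small-$x$ terms for a transversely polarized hadron, and leaves the all-order structure open. To our knowledge, the divergence of the canonical spin-orbit correlation, its all-order asymptotic form and the proof that the OAM escapes it are new.

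Section~\ref{sec2} defines the moments and states the results. Section~\ref{sec3} isolates the only term of the evolution kernel that can produce a divergence. Section~\ref{sec4} derives its consequences for the two moments and for the twist-3 sum rule, and section~\ref{sec5} contains our conclusions.

\section{Canonical and kinetic moments}\label{sec2}

Lorc\'e and Pasquini~\cite{LP} wrote the quark OAM and spin-orbit correlation as integrals of Wigner distributions
\begin{equation}
\begin{aligned}
l^q_z&=\int\ud x\,\ud^2k_\perp\,\ud^2b_\perp\,(\vec b_\perp\times\vec k_\perp)_z\,\rho^{[\gamma^+]q}_{++},\\
c^q_z&=\int\ud x\,\ud^2k_\perp\,\ud^2b_\perp\,(\vec b_\perp\times\vec k_\perp)_z\,\rho^{[\gamma^+\gamma_5]q}_{++}.
\end{aligned}
\end{equation}
A straight Wilson line gives the kinetic values $L^q_z$ and $C^q_z$, and an infinite light-like staple gives the canonical ones. The difference is the integral along the staple of the operator $\bar\psi(0)\gamma^+gF^{+i}(\lambda n)\psi(0)$, with an extra $\gamma_5$ in the spin-orbit case~\cite{Hatta,Burkardt,Rajan,HS}. As in~\cite{HattaYao,HS}, we regard these moments as matrix elements of renormalized collinear operators.

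The operators just mentioned belong to the families of definite $C$-parity introduced in~\cite{BMP}
\begin{equation}
\begin{aligned}
\mathfrak S^\pm(z_1,z_2,z_3)&=S^+(z_1,z_2,z_3)\pm S^-(z_3,z_2,z_1),\\
S^\pm_\rho&=g\bar\psi(z_1n)\,[F_{\rho+}\pm i\gamma_5\tilde F_{\rho+}](z_2n)\,\gamma_+\psi(z_3n).
\end{aligned}
\end{equation}
They mix with three-gluon operators $\mathcal F^\pm(z_1,z_2,z_3)$, built with $if^{abc}$ for the upper sign and $d^{abc}$ for the lower one, in which the first gluon has helicity opposite to the other two. We denote by $Q_q(z)$ and $F(z)$ the terms linear in $\Delta_\perp$ of the matrix elements of $\mathfrak S^\pm$ and $\mathcal F^\pm$ at zero skewness, with $n\cdot P=1$. The upper sign goes with a longitudinally polarized nucleon and the lower sign with an unpolarized one. The common normalization is chosen so that, for a staple of length $\eta$,
\begin{equation}\label{torque}
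\int_0^\eta\ud\lambda\,Q_q(0,\lambda,0)=
\begin{cases}l^q_z(\eta)-L^q_z&\text{(upper sign)},\\ c^q_z(\eta)-C^q_z&\text{(lower sign)}.\end{cases}
\end{equation}
The functions depend only on the differences $z_{ik}=z_i-z_k$. Time reversal and Bose symmetry give~\cite{BMP,HattaYao,HS}
\begin{equation}\label{sym}
Q_q(-z)=-Q_q(z),\qquad F(-z)=F(z),\qquad P_{23}F=\mp F,
\end{equation}
where $P_{23}$ exchanges $z_2$ and $z_3$. We write $Q=\sum_qQ_q$ and $\Psi=(Q,F)$.

Let $D(z)=\max|z_{ik}|$ and $\ud^2z=\ud z_{21}\ud z_{31}$. We use the norms
\begin{equation}
\|f\|^2_\sigma=\int\ud^2z\,D^{2-2\sigma}|f|^2,\qquad\|\Psi\|_\sigma^2=\|\nabla Q\|_\sigma^2+\|F\|_\sigma^2 .
\end{equation}
An input at the scale $\mu_0$ is called \emph{regular} if $\|\nabla Q_q\|_\sigma$ and $\|F\|_\sigma$ are finite at $\sigma=\pm\sigma_0$, for some $0<\sigma_0<\frac12$. It is enough that $\nabla Q_q$ and $F$ be bounded and fall like $D^{-2-\epsilon}$. This condition excludes a divergence put in by hand. In the $C$-odd channel it guarantees the existence of the two input moments
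\begin{equation}\label{Omega}
\Omega_0=\int\ud^2z\,F,\qquad
\Omega_1=\frac{N_c^2-4}{N_c^2}\,\mathrm{PV}\!\!\int\ud^2z\,\frac{Q}{z_{31}}-\int\ud^2z\,F\ln|z_{31}| .
\end{equation}
The first one is the $d$-type correlation at vanishing gluon momenta, which measures the odderon. The first term of $\Omega_1$ is proportional to the integrated soft-gluon pole of quarks minus that of antiquarks. It measures the radial impulse given to the valence quarks by final-state interactions.

Our results are the following. Take $N_c\geq3$, $n_f\ge1$ massless flavors and a regular input. Evolve it with the one-loop kernels to any fixed $\mu>\mu_0$, and put
\begin{equation}
t=\frac1{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)},\qquad\beta_0=\frac{11N_c-2n_f}{3},\qquad Y=\ln\eta .
\end{equation}
\begin{enumerate}
\item[(i)] The OAM $l^q_z(\eta)$ of every flavor and the differences $c^q_z(\eta)-c^{q'}_z(\eta)$ have finite limits as $\eta\to\infty$, reached with an error $O(\eta^{-\sigma_0/2})$.
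\item[(ii)] Suppose that $\Omega_0$ and $\Omega_1$ are not both zero, and let $\Omega_k$ be the first non-zero one. Then, for every flavor,
\begin{equation}\label{main}
c^q_z(\eta)=-\frac{\Omega_k}{48N_c^3}\,e^{-\gamma t}\,\mathcal B_k(Y)\,[1+o(1)],\qquad\eta\to\infty,
\end{equation}
where, with $I_\nu$ the modified Bessel function,
\begin{equation}\label{Bk}
\gamma=4N_c+\frac{8n_f}{3N_c^2},\qquad
\mathcal B_k(Y)=\Big(\frac{4N_ct}{Y}\Big)^{\frac{k+1}2}I_{k+1}\big(4\sqrt{N_ctY}\big).
\end{equation}
The canonical spin-orbit correlation thus grows faster than any power of $\ln\eta$.
\item[(iii)] In the same situation, the integral in the twist-3 sum rule~\cite{source,LorceSO}
\begin{equation}\label{sumrule}
C^q_z=-\int\ud x\,x\,[\tilde G^q_2+2\tilde G^q_4](x,0,0)
\end{equation}
does not converge absolutely.
\end{enumerate}

\section{Twist-3 evolution and the odderon}\label{sec3}

The correlations obey $\partial_t\Psi=-\HH\Psi$, with the same kernels as in the forward case~\cite{HattaYao}. For a pair $(i,k)$, let $f_{\alpha\beta}$ be the function $f$ after the replacements $z_i\to\bar\alpha z_i+\alpha z_k$ and $z_k\to\bar\beta z_k+\beta z_i$, where $\bar\alpha=1-\alpha$. This linear map has determinant $a=1-\alpha-\beta$. We define
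\begin{equation}
\begin{aligned}
h_{ik}f&=\int_0^1\frac{\ud\alpha}{\alpha}\,\big[f-\bar\alpha^{2j_i-1}f_{\alpha0}\big],\qquad\hat H_{ik}=h_{ik}+h_{ki},\\
T_{ik}[w_+,w_-]f&=\int_0^1\ud\alpha\int_0^1\ud\beta\;w_{\mathrm{sign}(a)}(\alpha,\beta)\,f_{\alpha\beta},
\end{aligned}
\end{equation}
with $j=1$ for quarks and $j=\frac32$ for gluons. We also need
\begin{equation}
EQ=\int_0^1\ud\alpha\,\bar\alpha\,Q(z_1,\bar\alpha z_3+\alpha z_2,z_2),\qquad
H^dQ=\int_0^1\ud\alpha\,\alpha\bar\alpha\,Q_{\alpha\bar\alpha},
\end{equation}
where $H^d$ acts on the pair $(1,3)$. After a factor $i$ is absorbed in $F$, the kernels of~\cite{BMP} (see also~\cite{RRV}) read
\begin{equation}\label{kernels}
\begin{aligned}
\HH_{\rm NS}={}&N_c\big(\hat H_{12}+\hat H_{23}-2T_{12}[\bar\beta,0]\big)-3C_F\\
&-\tfrac1{N_c}\big(\hat H_{13}-T_{13}[1,0]+2T_{12}[0,\bar\beta]-E\big),\\
\HH^+_{QQ}={}&\HH_{\rm NS}+4n_fH^d,\qquad\HH^-_{QQ}=\HH_{\rm NS},\\
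\HH^\pm_{FF}={}&N_c\big(\hat H_{12}+\hat H_{13}+\hat H_{23}-(T_{12}+T_{13})[4\bar\alpha\bar\beta+2\alpha\beta,\mp6\bar\alpha\bar\beta]\big)-\beta_0,\\
\HH^\pm_{QF}={}&-n_f\,z_{31}\,T_{13}[\bar\alpha\bar\beta+\alpha\beta,\mp2\bar\alpha\bar\beta],\\
\HH^+_{FQ}={}&-N_c(1-P_{23})\,z_{31}^{-1}\big(1+2T_{13}[0,1]-12H^d\big),\\
\HH^-_{FQ}={}&-\kappa\,(1+P_{23})\,z_{31}^{-1}\big(1-2T_{13}[0,1]\big),\qquad\kappa=\tfrac{N_c^2-4}{N_c}.
\end{aligned}
\end{equation}
Flavor differences evolve with $\HH_{\rm NS}$ alone.

Put $y=z_{21}/z_{31}$, and let $\theta$ equal one for $0<y<1$ and zero otherwise. The key property of~\eqref{kernels} is the decomposition
\begin{equation}\label{split}
\HH^+=\KK^+,\qquad\HH^-\Psi=\KK^-\Psi-4N_c\,r(z)\int_{D(z')<D(z)}\ud^2z'\,F(z'),
\end{equation}
\begin{equation}\label{r}
r_Q=\frac{n_f}{2N_c}\,\frac{\theta\,y\bar y}{z_{31}},\qquad r_F=\frac32(1+P_{23})\frac{\theta\,y\bar y}{z_{31}^2},
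\end{equation}
in which $\KK^\pm$ and $\HH_{\rm NS}$ generate semigroups of norm at most $e^{Ct}$ for all $|\sigma|\le\sigma_0$. Here and below $C$ denotes various constants, and ``bounded'' means bounded uniformly in this range of $\sigma$. We establish this in four steps.

\emph{Single integrals.} Every linear map $M$ occurring above has bounded entries, so $D(M^{-1}z)\le CD(z)/|a|$ with $a=\det M$. A change of variables gives
\begin{equation}
\|f\circ M\|_\sigma\le C|a|^{\sigma-3/2}\|f\|_\sigma .
\end{equation}
The same bound holds for $\nabla Q$, because $\nabla(Q\circ M)=M^T(\nabla Q)\circ M$. Since $\sigma>-\frac12$, a single integral with a weight $O(a)$ is bounded. This covers $E$, and the part of $h_{ik}$ away from $\alpha=0$.

\emph{Double integrals.} For polynomial $w_\pm$ and even $f$ we have
\begin{equation}\label{tail}
T_{13}[w_+,w_-]f=\frac{\theta\,(w_++w_-)(y,\bar y)}{2z_{31}^2}\int_{D'<D}\ud^2z'f(z')+\text{bounded},
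\end{equation}
where $D'=D(z')$, and likewise for $T_{12}$. To see this, call $z'=Mz$ the argument of $f$. In the region $D'\geq D/4$ the weights at $z$ and $z'$ are comparable. The map $f\mapsto f\circ M$ then has norm $O(|a|^{-1/2})$, which is integrable.

In the region $D'<D/4$ we take $z'$ as integration variable. The kernel is $w_\pm(\alpha,\beta)/z_{31}^2$, extended by zero outside the unit square, with
\begin{equation}
\alpha=y+z'_{12}/z_{31},\qquad\beta=\bar y+z'_{23}/z_{31},\qquad a=z'_{31}/z_{31}.
\end{equation}
It vanishes unless $|z_{31}|\geq\frac34D$. Replacing $(\alpha,\beta)$ by $(y,\bar y)$ changes it by $O(D'/D^3)$, except when $y$ is within $O(D'/D)$ of $0$ or $1$, where the change is $O(D^{-2})$. Between dyadic shells with $D'\sim2^{-m}D$, this error has Hilbert--Schmidt norm $O(2^{-m(\sigma+1/2)})$, which is summable over $m$. The half-planes $a>0$ and $a<0$ each carry half the integral of the even function $f$. Adding the shell $D/4<D'<D$ is a bounded change, and~\eqref{tail} follows.

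\emph{The entries of the kernel.} Equation~\eqref{tail} applies directly to $\HH_{FF}$. For the upper sign the integral of $F$ over the hexagon $D'<D$ vanishes, because $F$ is odd under $P_{23}$. For the lower sign we obtain the term $r_F$ in~\eqref{split}.

When $T$ acts on $Q$, the gradient of the result is a sum of operators of the same type acting on the even function $\nabla Q$. The integral of $\nabla Q$ over a hexagon is a boundary term. It is controlled by $\|Q/D\|_\sigma\le C\|\nabla Q\|_\sigma$, which is the Poincar\'e inequality in the angle for an odd function. Hence every $T$ is bounded on $Q$.

For the gradient of $z_{31}T_{13}f$ we use
\begin{equation}
z_{31}\partial_1f_{\alpha\beta}=(\bar\alpha\partial_\alpha-\beta\partial_\beta)f_{\alpha\beta},\qquad
z_{31}\partial_3f_{\alpha\beta}=(\alpha\partial_\alpha-\bar\beta\partial_\beta)f_{\alpha\beta}
\end{equation}
and integrate by parts. Both vector fields are tangent to the line $a=0$. The weights in $\HH_{QF}$ are $O(a)$ on the edges of the square, so the boundary terms are bounded by the first step. What remains has the form~\eqref{tail}. Taking $f$ of compact support and $z$ large shows that the coefficient of $\int_{D'<D}f$ is the gradient of $\theta(w_++w_-)/2z_{31}$. The gradient of $\int_{D'<D}f$ itself involves a single shell and gives a bounded term. Thus $\HH^+_{QF}$ is bounded, and $\HH^-_{QF}$ yields the term $r_Q$ in~\eqref{split}.

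The same arguments show that $H^d$ is bounded, since integrating $\partial_\beta(\alpha\beta\,Q_{\alpha\beta})$ over $a>0$ gives
\begin{equation}
H^dQ=T_{13}[\alpha,0]\,Q-z_{31}T_{13}[\alpha\beta,0]\,\partial_3Q .
\end{equation}
The two brackets in $\HH^\pm_{FQ}$ are therefore bounded on $Q$. Their images vanish on the line $z_{31}=0$, because $1+1-2=0$ and $1-1=0$. Hardy's inequality in the angle then bounds the division by $z_{31}$, so $\HH^\pm_{FQ}$ are bounded.

\emph{The soft region.} Let $U_{ik}(\tau)$ move $z_i$ so that $z_{ik}\to e^{-\tau}z_{ik}$. Up to bounded terms, $h_{ik}=\int_0^1\ud\tau\,[1-U_{ik}(\tau)]/\tau$. These groups obey $\|U_{ik}(\tau)\|\le e^{C|\tau|}$, so their generators are $iA_{ik}$ plus a bounded operator, with $A_{ik}$ self-adjoint. Therefore $h_{ik}=\ln(1+|A_{ik}|)+\text{bounded}$. Up to $O(\|f\|^2)$, its quadratic form is
\begin{equation}
\mathcal E_{ik}(f)=\int_0^1\frac{\ud\tau}{2\tau}\,\|f-U_{ik}(\tau)f\|^2 .
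\end{equation}
All these forms enter $\HH$ with positive coefficients, except for $-(\mathcal E_{13}+\mathcal E_{31})/N_c$ in $\HH_{\rm NS}$. Now $U_{13}U_{23}=U_{12}U_{32}=U_{31}U_{21}$, since each product is the dilation by $e^{-\tau}$. The triangle inequality gives, again up to $O(\|f\|^2)$,
\begin{equation}
\mathcal E_{13}\le3(\mathcal E_{12}+\mathcal E_{32}+\mathcal E_{23}),\qquad
\mathcal E_{31}\le3(\mathcal E_{12}+\mathcal E_{32}+\mathcal E_{21}).
\end{equation}
The negative term has relative form bound $6/N_c^2<1$. By the standard theorem on form sums~\cite{Kato}, $\KK^\pm$ and $\HH_{\rm NS}$ are semibounded self-adjoint operators plus bounded ones. This proves the semigroup bound.

For $\sigma>0$ the last term of~\eqref{split} is bounded as well, with norm $O(1/\sigma)$. The evolution equation therefore has a unique solution in that space, and this is the solution we study.

It is convenient to pass to the Mellin transforms
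\begin{equation}
Q_\omega(z)=\int_0^\infty\ud\lambda\,\lambda^{-\omega}Q(\lambda z),\qquad
F_\omega(z)=\int_0^\infty\ud\lambda\,\lambda^{1-\omega}F(\lambda z).
\end{equation}
They are homogeneous, so we may regard them as functions on the hexagon $D=1$. We write $\oint$ for the integral over its six sides, each parametrized by the position $u\in[0,1]$ of the middle parton. All the operators above commute with dilations. By Plancherel's theorem they act on each $\Psi_\omega$ separately, with the same bounds for the norm $\oint(|\nabla Q_\omega|^2+|F_\omega|^2)$ and $\sigma=\mathrm{Re}\,\omega$. Since $Q_\omega$ is odd, this norm controls its value at any point of the hexagon.

The bounded terms are holomorphic in the strip $|\mathrm{Re}\,\omega|<\sigma_0$. In $U_{ik}(\tau)$, the variable $\omega$ enters only through the multiplier $[D(Mz)/D(z)]^\omega$, which is $1+O(\tau^{1/2})$ in the Sobolev algebra $H^1$ of the hexagon. Hence $\KK_\omega-\KK_0$ is bounded and holomorphic in the strip. The $C$-odd equation becomes
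\begin{equation}\label{mellin}
\partial_t\Psi_\omega=-\KK_\omega\Psi_\omega+\frac{4N_c}{\omega}\,r\,\xi,\qquad\xi=\oint F_\omega,\qquad\oint r_F=1,
\end{equation}
where $\KK=\KK^-$ from now on. Its only singularity in the strip is a pole of rank one at $\omega=0$. The $C$-even and non-singlet equations have none.

\section{OAM and spin-orbit correlation}\label{sec4}

A regular input is holomorphic in the strip, bounded in every smaller strip and square integrable on vertical lines. Mellin inversion gives
\begin{equation}
\int_0^\eta\ud\lambda\,Q(0,\lambda,0)=\int_{\mathrm{Re}\,\omega=\sigma_0/2}\frac{\ud\omega}{2\pi i}\,\frac{\eta^\omega}{\omega}\,Q_\omega(0,1,0).
\end{equation}
Away from $\omega=0$ the evolution operator is uniformly bounded, so we may move the contour to $\mathrm{Re}\,\omega=-\sigma_0/2$. This leaves
\begin{equation}\label{res}
\int_0^\eta\ud\lambda\,Q(0,\lambda,0)=\mathop{\rm Res}_{\omega=0}\,\frac{\eta^\omega}{\omega}\,Q_\omega(0,1,0)+O(\eta^{-\sigma_0/2}).
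\end{equation}
In the $C$-even and non-singlet channels $Q_\omega$ is regular at the origin, and the residue does not depend on $\eta$. This proves~(i).

For the $C$-odd singlet we need two properties of $\KK_\omega$. The first is its action on the residue vector $r$. The functions $\nabla r_Q$ and $r_F$ are piecewise Lipschitz, so $\|r-U_{ik}(\tau)r\|=O(\tau^{1/2})$ and $r$ lies in the domain of $\KK_\omega$. The function $r_Q$ is non-zero only when the gluon sits between the quark fields. It vanishes at the point $(0,1,0)$ that defines the staple, and so does the contribution of $\HH_{QF}$. Starting from this point, only $E$ and $T_{12}[0,\bar\beta]$ reach the support of $r_Q$. At $\omega=0$ they give
\begin{equation}
\begin{aligned}
Er_Q(0,1,0)&=\frac{n_f}{2N_c}\int_0^1\ud\alpha\,\alpha\bar\alpha^2=\frac{n_f}{24N_c},\\
T_{12}[0,\bar\beta]\,r_Q(0,1,0)&=-\frac{n_f}{2N_c}\int_0^1\ud\alpha\,\alpha\int_0^1\ud u\,u^2\bar u=-\frac{n_f}{48N_c},
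\end{aligned}
\end{equation}
where $\bar\beta=\alpha u$, and the minus sign comes from $z_{31}<0$. The two contributions add up in~\eqref{kernels}:
\begin{equation}\label{cusp}
(\KK_0r)_Q(0,1,0)=\frac{n_f}{12N_c^2}.
\end{equation}

The second property concerns the functional $\varphi_\omega(\Psi)=-\oint(\KK_\omega\Psi)_F$. For $\mathrm{Re}\,\omega>0$ and $f$ homogeneous of degree $\omega-2$, we have $\oint f=\omega\int_{D<1}\ud^2z\,f$. It follows that
\begin{equation}
\oint f\circ M=\frac1{|a|}\oint f(z)\,D(M^{-1}z)^{-\omega}.
\end{equation}
Each of the six gluon operators $h_{ik}$ thus contributes a factor $1+O(\omega)$ under $\oint$. For $T_{13}$ we have $D(M^{-1}z)=|z_{31}/a|\,\nu$, where $\nu=\max(1,|\alpha+ay|,|\bar\alpha-ay|)$ lies between $1$ and $1+|ay|$. The weight in $\HH^-_{FF}$, integrated over $\alpha$ at fixed $a$, is $4a(1-a)+(1-a)^3$ for $a>0$ and $(1+a)^3$ for $a<0$. Under $\oint$, the operator $T_{13}$ therefore multiplies $F$ by
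\begin{equation}
|z_{31}|^{-\omega}\int_0^1\ud a\,a^{\omega-1}\big[4a(1-a)+2(1-a)^3\big]+O(\omega)=\frac2\omega-\frac53-2\ln|z_{31}|+O(\omega),
\end{equation}
with errors that are square integrable on the hexagon. The operator $T_{12}$ gives the same amount by symmetry. The poles add up to the one displayed in~\eqref{mellin}.

In the quark term at $\omega=0$, we can deform the hexagon into the lines $z_{31}=\pm1$, so that $\oint Q/z_{31}=2\int\ud y\,Q(0,y,1)$ as principal values. A map $M$ multiplies the last integral by $\mathrm{sign}(a)$. The bracket $1-2T_{13}[0,1]$ thus gives a factor $2$, and so does $1+P_{23}$. Altogether $\varphi_\omega$ is a bounded functional, continuous in $\omega$, with
\begin{equation}\label{phi}
\varphi_0(\Psi)=\oint F\Big[\beta_0-\frac{28}3N_c-4N_c\ln|z_{31}|\Big]+4\kappa\,\mathrm{PV}\!\oint\frac Q{z_{31}}.
\end{equation}
From $\oint r_F\ln|z_{31}|=3\int_0^1\ud u\,u\bar u\ln u=-\frac5{12}$ and $\oint r_Q/z_{31}=n_f/6N_c$ we get
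\begin{equation}
\varphi_0(r)=\beta_0-\frac{23}3N_c+\frac{2\kappa n_f}{3N_c}=-\gamma,
\end{equation}
with $\gamma$ as in~\eqref{Bk}.

We can now solve~\eqref{mellin} near $\omega=0$. Write $\Psi_\omega=\xi r+\chi$ and define
\begin{equation}
\Lambda=\frac{4N_c}\omega+\varphi_\omega(r),\qquad v=-\KK_\omega r-\varphi_\omega(r)\,r,\qquad S(s)=e^{-s(\KK_\omega+r\varphi_\omega)}.
\end{equation}
The semigroup $S$ is uniformly bounded for $s\le t$ and strongly continuous in $(s,\omega)$. The equation takes the form
\begin{equation}\label{system}
\partial_t\xi=\Lambda\xi+\varphi_\omega(\chi),\qquad
\chi(t)=S(t)\chi(0)+\int_0^t\ud s\,S(t-s)\,v\,\xi(s).
\end{equation}
Gronwall's inequality gives, for every phase of $\omega$,
\begin{equation}\label{crude}
\|\Psi_\omega(t)\|\le C\,e^{4N_ct/|\omega|}.
\end{equation}
In the sector $|\arg\omega|\le\pi/4$ we can be more precise. The function $\zeta(s)=e^{-\Lambda s}\xi(s)$ obeys
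\begin{equation}
\begin{aligned}
\zeta(s)=\xi(0)&+\int_0^s\ud u\,e^{-\Lambda u}\varphi_\omega\big(S(u)\chi(0)\big)\\
&+\int_0^s\ud s'\,\zeta(s')\int_0^{s-s'}\ud u\,e^{-\Lambda u}\varphi_\omega\big(S(u)v\big).
\end{aligned}
\end{equation}
The last term is $O(\omega)\sup|\zeta|$. The second term is $O(\omega)$, and it equals $\omega\,\varphi_0(\chi(0))/4N_c+o(\omega)$ for $s\geq t/2$. The first term is
\begin{equation}
\xi(0)=\int\ud^2z\,D^{-\omega}F=\Omega_0-\omega\int\ud^2z\,F\ln D+O(\omega^2).
\end{equation}
If $\Omega_0=0$, then $\chi(0)=\Psi_\omega(0)+O(\omega)$, and by~\eqref{phi} the terms of order $\omega$ combine into $\omega\,\Omega_1$. In both cases $\zeta=O(\omega^k)$ on $[0,t]$, and $\zeta=\omega^k[\Omega_k+o(1)]$ on $[t/2,t]$. We insert this in~\eqref{system}, where the integral is dominated by $t-s=O(|\omega|)$, and find
\begin{equation}\label{sol}
\xi(t)=\omega^ke^{\Lambda t}\,[\Omega_k+o(1)],\qquad
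\chi(t)=\frac{\omega^{k+1}}{4N_c}\,e^{\Lambda t}\,[\Omega_kv+o(1)].
\end{equation}
Since $r_Q(0,1,0)=0$, only $\chi$ contributes to the staple. With~\eqref{cusp} we obtain
\begin{equation}
\frac{Q_\omega(0,1,0)}{\omega}=-\frac{n_f\,\Omega_k}{48N_c^3}\,\omega^k\,e^{4N_ct/\omega-\gamma t}\,[1+o(1)].
\end{equation}

The residue in~\eqref{res} is evaluated as in double asymptotic scaling~\cite{BallForte}, on the circle $\omega=\sqrt{4N_ct/Y}\,e^{i\phi}$. There $\omega Y+4N_ct/\omega=4\sqrt{N_ctY}\cos\phi$ is real and peaked at $\phi=0$, so the relative error stays $o(1)$. By~\eqref{crude}, on the arc $|\phi|>\pi/4$ the exponent is at most $2\sqrt{N_ctY}(1+\cos\phi)$, and this arc is negligible. Finally
\begin{equation}
\mathop{\rm Res}_{\omega=0}\,\omega^ke^{\omega Y+4N_ct/\omega}=\mathcal B_k(Y).
\end{equation}
Each flavor equals $Q/n_f$ plus a non-singlet term, which is finite by~(i). This proves~(ii).

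The onset of the divergence can be checked without any resummation. One iteration of~\eqref{mellin} produces the pole along $r$, which the staple does not see. A second iteration brings it to the staple through~\eqref{cusp}, and gives
\begin{equation}
c^q_z(\eta)\Big|_{t^2}=-\frac{\Omega_0}{6N_c}\,t^2\ln\eta+O(1).
\end{equation}
The absence of the effect at first order is in line with the lowest-order eikonal calculation of Beni\'c \emph{et al.}~\cite{Benic}, where the odderon feeds only the imaginary parts of the sea-quark distributions.

We turn to the sum rule~\eqref{sumrule}. Let $X(\lambda)$ be the Fourier transform of the part of $\tilde G^q_2+2\tilde G^q_4$ that is odd in $x$. Then $X'$ is, up to a phase, the Fourier transform of the even part of the integrand. The twist-2 contribution to $X'$ is bounded, because it involves only the convergent $C$-odd moments of $q(x)$ and $x\Delta q(x)$. The genuine twist-3 contribution obeys the relation of Balitsky and Braun~\cite{BB}, which is the Fourier transform of Eqs.~(4.30) and~(4.34) of~\cite{HS},
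\begin{equation}
(\lambda X)'=\mathcal N\lambda^2\int_0^1\ud u\,\bar u\,Q_q(0,u\lambda,\lambda).
\end{equation}
Here $\mathcal N\neq0$ is a normalization constant. The solution regular at $\lambda=0$ satisfies
\begin{equation}
X'(\lambda)=\mathcal N\int\frac{\ud\omega}{2\pi i}\,\frac{\omega+1}{\omega+2}\,\lambda^\omega\int_0^1\ud u\,\bar u\,Q_{q,\omega}(0,u,1).
\end{equation}
The last integral is $O(\|\nabla Q_{q,\omega}\|/|\omega|)$ at large $|\omega|$, since the norm includes the radial derivative. The contour can therefore be treated as before. This time $\xi r$ contributes directly, with $\int_0^1\ud u\,\bar u\,r_Q(0,u,1)=n_f/24N_c$, and~\eqref{sol} gives
\begin{equation}
X'(\lambda)=\frac{\mathcal N\,\Omega_k}{48N_c}\,e^{-\gamma t}\,\mathcal B_k(\ln\lambda)\,[1+o(1)],\qquad\lambda\to\infty.
\end{equation}
The Fourier transform of an integrable function is bounded, so the integrand of~\eqref{sumrule} is not integrable. This proves~(iii).

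The kinetic correlation $C^q_z$ itself is finite, and its expression in terms of twist-2 distributions~\cite{LorceSO} is unaffected. Equation~\eqref{sumrule} remains true if it is read as the value of $X'$ at $\lambda=0$, which means treating the integrand as a distribution at $x=0$.

\section{Conclusion}\label{sec5}

The two canonical phase-space moments of quarks behave differently under QCD evolution. The OAM is protected by the antisymmetry of $f^{abc}$, which removes the only dangerous term of the kernel. The spin-orbit correlation couples to $d^{abc}$, and the odderon makes it grow with the staple length according to~\eqref{main}. An odderon need not be present in the input, since a net radial impulse of the valence quarks generates one. The canonical spin-orbit correlation should therefore be quoted for flavor differences, or together with a cutoff. Its coefficient $1/48N_c^3$ is small, so the growth may be hard to see with short staples.

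These statements hold for one-loop evolution with massless quarks and a regular input. Higher-order kernels and small-$x$ resummation are not included, and they may change the rate of growth. We have not computed $\Omega_0$ and $\Omega_1$ in the nucleon, although no discrete symmetry makes them vanish. The behavior of the canonical OAM as $\mu\to\infty$, discussed in~\cite{HattaYao}, is a separate question that we do not settle.

\end{document}
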